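\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}[2]{\mathcal{D}_{\mathrm{KL}}(#1\,\|\,#2)}
\newcommand{\pre}{\sqsubseteq}

\title{A Short Proof of the Quadratic Speedup in Parallel Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anari, Burgess, Tian, and Vuong showed that a counting oracle can be used to
sample approximately from an entropically independent distribution on
$k$-element sets in parallel time $\Ot(k^{1/2+c})$, for any constant $c>0$. We
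give a short, elementary proof. Our sampler is a single loop of ordinary
rejection sampling. It is exact, takes at most $4\lceil\sqrt k\rceil$ rounds in
expectation, and, like the recursive ``autospeculation'' sampler of Anari et
al., needs no assumption on the distribution.

The idea is to end a batch of elements as soon as its likelihood ratio becomes
large, so that no concentration bound on this ratio is needed. Batches that end
early are charged to the information they reveal about the last element of the
sample, whose entropy is only logarithmic.
\end{abstract}

\section{Introduction}

An algorithm that can count can also sample, by choosing one element at a time
according to the conditional marginals \cite{JVV86}. Each choice has to wait for
the previous one, so this reduction is slow on a parallel machine even when
counting is fast.

Let $\mu$ be a distribution on $\binom{[n]}{k}$. A counting oracle returns, for
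any $T\subseteq[n]$, the total weight of the sets containing $T$. The ratio of
two answers is a conditional marginal $\Pr_{S\sim\mu}[i\in S\mid T\subseteq S]$.
We work on a PRAM, write $\Ot(\cdot)$ to hide polylogarithmic factors in $n$,
and assume that a conditional marginal costs $\Ot(1)$ time on $\mathrm{poly}(n)$
machines. The sequential reduction then takes time $\Ot(k)$. Anari, Burgess,
Tian, and Vuong improved this almost quadratically.

\begin{theorem}[Main theorem of \cite{ABTV23}; see Theorem~\ref{thm:formal} for
a stronger version]\label{thm:main}
Suppose that $\mu$ and its conditional distributions are $O(1)$-entropically
independent. For every constant $c>0$ and every $\epsilon\in(0,1)$, one can
sample within total variation distance $\epsilon$ of $\mu$ in parallel time
$\Ot(\sqrt k\,(k/\epsilon)^c)$ on $(n/\epsilon)^{O(1/c)}$
machines.\footnote{As in \cite{ABTV23}, the relevant range is $c\le 1/2$. Beyond
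it the sequential sampler is fast enough. We omit the definition of entropic
independence, since we never use it.}
\end{theorem}

The original proof subdivides elements to make the marginals nearly uniform,
converts entropic independence into KL bounds and these into R\'enyi bounds,
discards atypical sets, and ends with a martingale concentration argument. The
closest later work is that of Anari, Baronio, Chen, Haqi, Koehler, Li, and Vuong
\cite{ABC25}, who obtained a quadratic speedup for \emph{every} distribution.
Their sampler recurses on a binary tree of intervals. After a rejection it
samples from a residual distribution, using geometrically growing groups of
parallel recursive calls, and the analysis has to control the running time of
this branching recursion. We ask:
\begin{quote}
\emph{Does ordinary rejection sampling, with no recursion and no concentration
bound, already give the quadratic speedup?}
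\end{quote}
We show that it does. For every $\mu$ we obtain an exact sample in $O(\sqrt k)$
expected rounds, and error $\epsilon$ after $O(\sqrt k\log(2/\epsilon))$ rounds
in the worst case, on $\mathrm{poly}(n)$ machines. The proof consists of two
lemmas and an induction. Its most advanced tool is the convexity of the KL
divergence.

\subsection{Determinantal distributions}

The motivating examples of \cite{ABTV23} are determinantal point processes
(DPPs). Take a matrix $M$ with $M+M^\intercal\succeq0$ and a partition
$V_1,\dots,V_r$ of $[n]$ with $r=O(1)$. Let $\mu(S)\propto\det(M_{S,S})$ on the
sets with $|S\cap V_j|=k_j$ for all $j$, where $\sum_jk_j=k$. This covers
symmetric and nonsymmetric $k$-DPPs as well as Partition-DPPs.

To answer a counting query $T$, substitute $z_i=u_j$ for $i\in V_j\setminus T$
and $z_i=wu_j$ for $i\in V_j\cap T$ into $\det(I+\mathrm{diag}(z)M)$, and
extract the coefficient of $w^{|T|}\prod_ju_j^{k_j}$. Determinants and
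interpolation in $O(1)$ variables are in $\mathsf{NC}$ \cite{Csa76}, so
Theorem~\ref{thm:formal} gives the following.

\begin{corollary}
Each of these distributions can be sampled exactly in expected parallel time
$\Ot(\sqrt k)$ on $\mathrm{poly}(n)$ machines.
\end{corollary}

\subsection{Techniques and algorithms}

We keep the framework of \cite{ABTV23}: propose about $\sqrt k$ elements
independently from the current marginals, correct their law by rejection, and
condition on the result. The difficulty is that the likelihood ratio between
target and proposal is occasionally huge. The hard instance of \cite{ABTV23}
shows that this is a real obstacle for batches of a prescribed length.

We therefore let the length be random. A batch ends after $\ell$ elements, or at
the first element that pushes the ratio above a threshold $C$. Everything before
its last element has ratio at most $C$ and can be sampled by rejection. The last
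element is drawn from its true conditional law and needs no correction.
Algorithm~\ref{alg:main} is the resulting sampler. A single \emph{trial} is
specified in Algorithm~\ref{alg:trial}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{a distribution $\mu$ on $\binom{[n]}{k}$}
$\ell\gets\lceil\sqrt k\rceil$,\quad $C\gets3n$,\quad $T\gets\emptyset$\;
\While{$|T|<k$}{
  Run $C\ell$ independent trials in parallel on $\mu$ conditioned on containing $T$\;
  If some trial accepts, add to $T$ the batch of the lowest-numbered such trial\;
}
\Return{$T$}
\caption{Sampling with batches of random length}\label{alg:main}
\end{algorithm}

\subsection{Further related work}

Anari, Gao, and Rubinstein \cite{AGR24} gave the first sublinear bound for
arbitrary distributions on $[q]^k$. Up to logarithmic factors, they showed that
$k^{2/3}$ rounds suffice and $k^{1/3}$ are necessary. The bound of \cite{ABC25}
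is $O(\sqrt{k\log q}\,\log^3k)$ expected rounds. Both upper bounds apply to
$k$-sets, by listing a sample in random order. Thus exactness and the removal of
entropic independence were already known, and our contribution is the simpler
algorithm and proof. Conversely, a point of $[q]^k$ is a $k$-subset of
$[k]\times[q]$, so our result removes the logarithms from the round bound of
\cite{ABC25}, at the price of polynomially more queries. With a stronger oracle
and further assumptions on $\mu$, polylogarithmic time is possible \cite{AHL23}.

Several of our ingredients have precedents. Using the entropy of one coordinate
as a budget for correlations is the idea of the pinning lemma
\cite{Mon08,RT12}, which \cite{AGR24} brought to parallel sampling. Cutting a
random path where its accumulated divergence crosses a threshold, and sampling
each piece by rejection, appears in the protocol compression of Barak,
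Braverman, Chen, and Rao \cite{BBCR10}. Speculative decoding \cite{LKM23} also
finishes an accepted block with one draw from the target. Finally, the argument
that each round either takes a long step or narrows down the remaining
candidates resembles the parallel search of Karp, Upfal, and Wigderson
\cite{KUW88}.

\section{Overview}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} contains the
whole proof.

\textit{Sampling a batch.} We list a sample in random order and define a batch
as an initial segment of the list. Lemma~\ref{lem:trial} shows that a trial
accepts with probability $1/(C\ell)$, and then returns a batch with exactly the
right law.

\textit{Counting batches.} At most $\lceil k/\ell\rceil$ batches end without
crossing the threshold. Lemma~\ref{lem:kl} charges the others to the decrease in
the entropy of the normalized marginals, at a rate of $(\log n)/\ell$ each. This
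entropy lies in $[0,\log n]$, so we expect at most $\ell$ such batches. The
choice $\ell=\lceil\sqrt k\rceil$ balances the two counts.

\section{Preliminaries}\label{sec:prelim}

We assume $n\ge2$ and $k\ge1$. Logarithms are natural. Arithmetic operations and
uniform draws from $[0,1]$ have unit cost. We write $\mu_{|T}$ for the law of
$S\setminus T$ when $S\sim\mu$ is conditioned on $T\subseteq S$, and view it as
a distribution on $\binom{[n]}{k-|T|}$.

\subsection{Divergences}

For distributions $p,q$ on $[n]$, let $H(q)=-\sum_iq(i)\log q(i)\in[0,\log n]$
and $\KL qp=\sum_iq(i)\log\frac{q(i)}{p(i)}$. The divergence is convex in $q$.
If $q$ is random and $\E q=p$, then expanding the logarithm gives
\begin{equation}\label{eq:info}
\E\,\KL qp=H(p)-\E H(q).
\end{equation}

\subsection{Random orderings}

Let $X=(X_1,\dots,X_k)$ be a sample from $\mu$ listed in uniformly random order.
For words $x,y$ over $[n]$, we write $x\pre y$ if $x$ is a prefix of $y$,
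allowing $x=y$. We write $xi$ for $x$ followed by the letter $i$, and identify a
word with its set of letters when conditioning. Put $P(x)=\Pr[x\pre X]$. When
$P(x)>0$, let
\[
p_x(i)=\Pr[X_k=i\mid x\pre X]
\]
be the conditional law of the \emph{last} letter.

Given $x\pre X$, the rest of $X$ is a sample from $\mu_{|x}$ in uniformly random
order. So for $|x|<k$, the vector $p_x$ is also the law of the \emph{next}
letter, and it is the vector of normalized marginals of $\mu_{|x}$:
\begin{equation}\label{eq:next}
p_x(i)=\frac{P(xi)}{P(x)}=\frac{\Pr_{S\sim\mu_{|x}}[i\in S]}{k-|x|}.
\end{equation}

Our proposals are independent draws from $p:=p_\emptyset$. They begin with $x$
with probability $Q(x)=\prod_sp(x_s)$. If $P(x)>0$ then $Q(x)>0$, and by
\eqref{eq:next} the likelihood ratio is
\begin{equation}\label{eq:ratio}
L(x):=\frac{P(x)}{Q(x)}=\prod_{s=1}^{|x|}\frac{p_{x_1\cdots x_{s-1}}(x_s)}{p(x_s)}.
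\end{equation}
If $P(x)=0$, we set $L(x)=0$.

\section{Arbitrary distributions}\label{sec:main}

We prove the following strengthening of Theorem~\ref{thm:main}. A \emph{round}
is one iteration of the loop in Algorithm~\ref{alg:main}.

\begin{theorem}\label{thm:formal}
For every distribution $\mu$ on $\binom{[n]}{k}$, Algorithm~\ref{alg:main}
returns an exact sample from $\mu$. Each round takes $\Ot(1)$ time on
$\mathrm{poly}(n)$ machines. The number of rounds has expectation at most
$4\lceil\sqrt k\rceil$, and for every $\epsilon\in(0,1)$ it exceeds
$8\lceil\sqrt k\rceil\lceil\log_2(1/\epsilon)\rceil$ with probability at most
$\epsilon$.
\end{theorem}

Throughout, $C=3n$. The two lemmas below hold for every integer $\ell\ge1$, so
they apply to each conditional distribution that the algorithm meets.

\subsection{Rejection sampling of a batch}

\begin{definition}
A word $x$ is \emph{open} if $|x|<\min\{\ell,k\}$ and $0<L(y)\le C$ for all
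$y\pre x$. A \emph{batch} is a word $b=xi$ with $P(b)>0$ such that $x$ is open
and $b$ is not. The batch is \emph{cut} if $L(b)>C$.
\end{definition}

The empty word is open, prefixes of open words are open, and $X$ is not open.
Hence no batch is a proper prefix of another, and exactly one prefix of $X$ is a
batch. Call it $B$. For a batch $b$, the events $B=b$ and $b\pre X$ coincide, so
$\Pr[B=b]=P(b)$. Every batch has length at most $\min\{\ell,k\}$, with equality
if it is not cut.

\begin{algorithm}[ht]
\DontPrintSemicolon
Choose $t\in\{0,\dots,\ell-1\}$ uniformly\;
Draw a word $x$ of $t$ independent letters from $p$, and reject if $x$ is not open\;
Draw $i\sim p_x$, and reject if $xi$ is open\;
Accept and output $xi$ with probability $L(x)/C$, and reject otherwise\;
\caption{One trial}\label{alg:trial}
\end{algorithm}

\begin{lemma}\label{lem:trial}
A trial accepts with probability $1/(C\ell)$. Given acceptance, its output has
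the law of $B$.
\end{lemma}

\begin{proof}
In the last step $x$ is open, so $L(x)/C\le1$. Only batches are output, and a
batch $b=xi$ is output with probability
\[
\frac1\ell\cdot Q(x)\cdot p_x(i)\cdot\frac{L(x)}{C}
=\frac{P(x)\,p_x(i)}{C\ell}=\frac{P(b)}{C\ell}.
\]
The numbers $P(b)=\Pr[B=b]$ sum to $1$.
\end{proof}

\subsection{KL divergence bound}

\begin{lemma}\label{lem:kl}
We have
\[
\Pr[B\text{ is cut}]\cdot\log n\;\le\;\E\log L(B)\;\le\;
\ell\,\bigl(H(p)-\E H(p_B)\bigr).
\]
\end{lemma}

\begin{proof}
Sums over $b$ range over batches. A sequence of independent draws from $p$
begins with at most one batch, so $\E[1/L(B)]=\sum_bQ(b)\le1$. The function
$f(z)=\log z-1+1/z$ is nonnegative for $z>0$, and is at least
$\log C-1\ge\log n$ for $z>C$. Hence
\[
\E\log L(B)\ge\E f(L(B))\ge\Pr[B\text{ is cut}]\cdot\log n.
\]

For the second inequality, let $x$ be open. The event $x\pre X$ is the disjoint
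union of the events $b\pre X$ over the batches $b$ extending $x$. So the law of
$X_k$ given this event is the mixture
\begin{equation}\label{eq:mix}
p_x=\sum_{b:\,x\pre b}\frac{P(b)}{P(x)}\,p_b.
\end{equation}
By \eqref{eq:ratio}, $\log L(B)$ is the sum of $\log\frac{p_x(i)}{p(i)}$ over
the open prefixes $x$ of $X$, where $i$ is the letter following $x$. Given
$x\pre X$, this letter has law $p_x$. Therefore
\[
\E\log L(B)
=\sum_{x\text{ open}}P(x)\,\KL{p_x}{p}
\le\sum_{x\text{ open}}\ \sum_{b:\,x\pre b}P(b)\,\KL{p_b}{p}
\le\ell\;\E\,\KL{p_B}{p}.
\]
The first inequality is convexity applied to \eqref{eq:mix}. The second holds
because divergences are nonnegative and a batch has at most $\ell$ open
prefixes. Finally, \eqref{eq:mix} for the empty word says that $\E p_B=p$, so
\eqref{eq:info} completes the proof.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:formal} and~\ref{thm:main}}

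\begin{proof}[Proof of Theorem~\ref{thm:formal}]
\textit{Exactness.} By Lemma~\ref{lem:trial}, whatever the past, a round
produces a batch with probability $1-(1-\frac1{C\ell})^{C\ell}>\frac12$, and
this batch has the law of $B$ for the current conditional distribution. Given
$B=b$, the remaining letters of $X$ form a sample from $\mu_{|b}$. By induction
on $k$, with $\ell$ held fixed, the output has law $\mu$.

\textit{Expected number of rounds.} Let $N(\mu)$ be the expected number of
batches used to sample from $\mu$. Still holding $\ell$ fixed, we show by
induction on $k$ that
\begin{equation}\label{eq:count}
N(\mu)\le\Bigl\lceil\frac k\ell\Bigr\rceil+\frac{\ell\,H(p)}{\log n}.
\end{equation}
After a first batch $b$, the expected number of further batches is at most
$\lceil(k-|b|)/\ell\rceil+\ell H(p_b)/\log n$. This is trivial if $|b|=k$, and
otherwise it is the induction hypothesis for $\mu_{|b}$, by \eqref{eq:next}. The
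ceiling is always at most $\lceil k/\ell\rceil$, and it equals
$\lceil k/\ell\rceil-1$ if $b$ is not cut. Adding $1$ for the first batch gives
\[
N(\mu)\le\Bigl\lceil\frac k\ell\Bigr\rceil+\Pr[B\text{ is cut}]
+\frac{\ell\,\E H(p_B)}{\log n},
\]
and Lemma~\ref{lem:kl} yields \eqref{eq:count}. Since $k\le\ell^2$ and
$H(p)\le\log n$, we get $N(\mu)\le2\ell$. Each batch takes at most two rounds in
expectation, so the expected number of rounds is at most $4\ell$.

\textit{Tail bound.} The bound $4\ell$ also holds from every intermediate state,
because it applies to every $\mu_{|T}$. By Markov's inequality, whatever the
past, the algorithm finishes within the next $8\ell$ rounds with probability at
least $\frac12$. So it runs for more than $8\ell j$ rounds with probability at
most $2^{-j}$. Take $j=\lceil\log_2(1/\epsilon)\rceil$.

\textit{Cost of a round.} We first compute $p$ from $n$ marginal queries. Each
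trial draws its word $x$, and then queries all numerators in \eqref{eq:ratio}
and the vector $p_x$ simultaneously. A query that conditions on an impossible
prefix can be ignored, since an earlier numerator is then zero and the trial
rejects. The draws and the ratios $L(y)$ for $y\pre xi$ are computed by prefix
sums and products, in $O(\log n)$ time. There are $C\ell$ trials with $O(n)$
queries each, so $\mathrm{poly}(n)$ machines suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Stop Algorithm~\ref{alg:main} after
$8\lceil\sqrt k\rceil\lceil\log_2(1/\epsilon)\rceil$ rounds, and output an
arbitrary $k$-set if it has not finished. This differs from the exact sample of
the unstopped run with probability at most $\epsilon$, which bounds the total
variation distance. The time is $\Ot(\sqrt k\log(2/\epsilon))$ on
$\mathrm{poly}(n)$ machines, and $\log(2/\epsilon)=O(\epsilon^{-c})$ for every
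constant $c>0$.
\end{proof}

\begin{remark}[Fewer queries]
With $C=8$, the proof of Lemma~\ref{lem:kl} goes through with $1$ in place of
$\log n$, and gives $N(\mu)\le\lceil k/\ell\rceil+\ell\log n$. For $k\ge\log n$,
the choice $\ell=\lceil\sqrt{k/\log n}\,\rceil$ then uses $O(\sqrt{k\log n})$
rounds and $O(nk)$ marginal queries in expectation. This matches the query count
of the sequential sampler up to a constant factor.
\end{remark}

\begin{thebibliography}{ABTV23}

\bibitem[ABC+25]{ABC25}
N.~Anari, C.~Baronio, CJ~Chen, A.~Haqi, F.~Koehler, A.~Li, and T.-D.~Vuong.
Parallel sampling via autospeculation. arXiv:2511.07869, 2025.

\bibitem[ABTV23]{ABTV23}
N.~Anari, C.~Burgess, K.~Tian, and T.-D.~Vuong.
Quadratic speedups in parallel sampling from determinantal distributions.
In \emph{SPAA}, 2023. arXiv:2203.11190.

\bibitem[AGR24]{AGR24}
N.~Anari, R.~Gao, and A.~Rubinstein.
Parallel sampling via counting. In \emph{STOC}, 2024. arXiv:2408.09442.

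\bibitem[AHL+23]{AHL23}
N.~Anari, Y.~Huang, T.~Liu, T.-D.~Vuong, B.~Xu, and K.~Yu.
Parallel discrete sampling via continuous walks. In \emph{STOC}, 2023.

\bibitem[BBCR10]{BBCR10}
B.~Barak, M.~Braverman, X.~Chen, and A.~Rao.
How to compress interactive communication. In \emph{STOC}, 2010.

\bibitem[Csa76]{Csa76}
L.~Csanky. Fast parallel matrix inversion algorithms.
\emph{SIAM Journal on Computing} 5, 1976.

\bibitem[JVV86]{JVV86}
M.~Jerrum, L.~Valiant, and V.~Vazirani.
Random generation of combinatorial structures from a uniform distribution.
\emph{Theoretical Computer Science} 43, 1986.

\bibitem[KUW88]{KUW88}
R.~Karp, E.~Upfal, and A.~Wigderson. The complexity of parallel search.
\emph{Journal of Computer and System Sciences} 36, 1988.

\bibitem[LKM23]{LKM23}
Y.~Leviathan, M.~Kalman, and Y.~Matias.
Fast inference from transformers via speculative decoding. In \emph{ICML}, 2023.

\bibitem[Mon08]{Mon08}
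A.~Montanari. Estimating random variables from random sparse observations.
\emph{European Transactions on Telecommunications} 19, 2008.

\bibitem[RT12]{RT12}
P.~Raghavendra and N.~Tan.
Approximating CSPs with global cardinality constraints using SDP hierarchies.
In \emph{SODA}, 2012.

\end{thebibliography}
\end{document}
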